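\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\def\Tr{\mathrm{Tr}}

\begin{document}
\title{Monochromatic triangulations in the online Ramsey game on planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In each round of the online Ramsey game on planar graphs, Builder draws a new edge, keeping the graph planar, and Painter immediately gives it one of two colors. A graph is unavoidable if Builder can force a monochromatic copy of it. In 2004, Grytczuk, Ha{\l}uszczak and Kierstead raised the question whether every planar graph is unavoidable.

In this paper, we show that the answer is negative: Painter has a strategy which creates no monochromatic maximal planar graph on four or more vertices. In particular $K_4$ is avoidable, as conjectured by Pet\v{r}\'{\i}\v{c}kov\'a. We also show that $K_{2,k}$ is unavoidable for all $k$, and that every planar graph has an unavoidable subdivision.

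\medskip
\noindent AMS Subject Classification: 05C55, 05C57, 05C10

\noindent Keywords: Online Ramsey game, Planar graph, Triangulation, Monochromatic subgraph
\end{abstract}

\section{Introduction}

For a class $\mathcal G$ of graphs, the {\it online Ramsey game on $\mathcal G$} is played by Builder and Painter on an unlimited supply of vertices. In each round Builder draws a new edge so that the graph drawn so far belongs to $\mathcal G$, and Painter colors this edge $0$ or $1$. We say that a graph $H$ is {\it unavoidable} on $\mathcal G$ if Builder can force a monochromatic copy of $H$, and {\it avoidable} otherwise. The class $\mathcal G$ is {\it self-unavoidable} if all its members are unavoidable on $\mathcal G$. The unrestricted game goes back to Beck \cite{Be93}, and the game on a class is due to Grytczuk, Ha{\l}uszczak and Kierstead \cite{GHK04}.

It is shown in \cite{GHK04} that forests and $k$-colorable graphs form self-unavoidable classes (also see \cite{KK09}), and Chen, Lin and Song \cite{CLS26} recently proved the same for $d$-degenerate graphs. On the other hand, $K_3$ is avoidable on outerplanar graphs \cite{GHK04} and, more generally, on graphs with no $K_4$ minor \cite{CCJO19}.

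Whether the class of planar graphs is self-unavoidable was left open in \cite{GHK04}, where it was conjectured that the graphs unavoidable on this class are exactly the outerplanar ones. Pet\v{r}\'{\i}\v{c}kov\'a \cite{Pe14} proved that all outerplanar graphs are unavoidable on planar graphs, but that so are certain theta graphs, including $K_{2,3}$. She conjectured that $K_4$ is avoidable. To our knowledge, no planar graph has been shown to be avoidable on planar graphs.

Our first result settles both the question from \cite{GHK04} and the conjecture from \cite{Pe14}. From now on the game is played on planar graphs; Builder does not have to fix an embedding. By a {\it triangulation} we mean a maximal planar graph with at least four vertices.

\begin{theo}\label{main}
Painter has a strategy in the online Ramsey game on planar graphs which never creates a monochromatic triangulation. In particular, $K_4$ is avoidable, and the class of planar graphs is not self-unavoidable.
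\end{theo}

If Painter could see the final graph in advance, she could use the Four Color Theorem to make both color classes bipartite. This offline problem is studied by Axenovich, Schade, Thomassen and Ueckerdt \cite{ASTU19} and, for the iterated triangulations $\Tr(n)$, by Ma, Tang and Yu \cite{MTY19}. The colorings in \cite{MTY19} are built level by level. Each new edge takes its color from a designated edge of the previous level, in such a way that both colors occur between each new vertex and the triangle around it. Our coloring has a similar feature, although in the game neither levels nor surrounding triangles are known to Painter. For a pair of vertices, consider the first round in which it cannot be separated by at most two other vertices. Painter fixes the color of the pair in that round, whether or not it is an edge. Most such pairs copy or reverse the color of a designated 2-cut, and this puts both colors on the relevant separating triangles.

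Theorem~\ref{main} does not extend to $K_3$ or to $K_4$ minus an edge, as these are outerplanar. Our second result shows that it does not extend to subdivisions either. So there are unavoidable graphs of arbitrarily large tree-width, whereas the examples mentioned above have tree-width at most two.

\begin{theo}\label{builder}
For every positive integer $k$, $K_{2,k}$ is unavoidable on planar graphs. Moreover, every planar graph has a subdivision which is unavoidable on planar graphs.
\end{theo}

The rest of the paper is arranged as follows. In Section 2, we give the coloring scheme for a 3-connected planar graph with one distinguished edge. In Section 3, we reduce each round of the game to this situation and prove Theorem~\ref{main}. We prove Theorem~\ref{builder} in Section 4.

\section{Split pairs}

Let $M$ be a 3-connected planar graph, let $xy\in E(M)$, and let $N:=M-xy$. Then $N$ is 2-connected. A {\it cut} is a set $C$ of two vertices such that $N-C$ is disconnected. A pair of vertices is {\it split by} $C$ if its members lie in different components of $N-C$, and it is {\it split} if it is split by some cut. We color pairs of vertices, adjacent or not, with $0$ and $1$. In this section we prove the following.

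\begin{lem}\label{core}
Every coloring $\sigma$ of the pairs of $V(M)$ which are not split can be extended to all pairs so that the following holds. If $H$ is a triangulation such that $V(H)\subseteq V(M)$, $M\cup H$ is planar, and $V(H)$ contains a split pair, then $H$ is not monochromatic.
\end{lem}

We use some standard facts about a 3-connected planar graph, see \cite{MT01}. Its embedding in the sphere is unique, each face is bounded by an induced cycle, and the intersection of two such cycles is empty, a vertex or an edge. We use the same name for a face of $M$ and its boundary, and we call two vertices {\it cofacial} if they lie on a common face. Two nonadjacent vertices lie on at most one common face. So in a plane drawing of $M\cup H$, each edge of $H$ not in $M$ is drawn inside the unique face of $M$ containing its ends.

We may assume that there is a cut. Let $P+xy$ and $Q+xy$ be the two faces incident with $xy$, where $P$ and $Q$ are paths from $x$ to $y$, and draw $N$ with outer cycle $P\cup Q$. All other faces of $M$ are {\it inner}. An inner face meets each of $P$ and $Q$ in at most a vertex or an edge. The vertices of $P\cup Q$ are {\it outer}, and the remaining vertices are {\it inner}. Let $P^\circ:=V(P)\setminus\{x,y\}$ and $Q^\circ:=V(Q)\setminus\{x,y\}$, and let $<$ denote the order from $x$ to $y$ along either path. We begin with four claims about cuts.

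\begin{itemize}
\item[(1)] Every cut $C$ has the form $\{s,t\}$ with $s\in P^\circ$ and $t\in Q^\circ$, and $N-C$ has exactly two components, $L(C)\ni x$ and $R(C)\ni y$. If $st\in E(M)$ then no inner face meets both components. Otherwise exactly one inner face $F(C)$ does, and it contains $s$ and $t$.
\end{itemize}
Since $M-C$ is connected, $xy$ is a bridge of $M-C$, which gives the first assertion. An inner face is a cycle in $N$. So if it meets both $L(C)$ and $R(C)$, then it contains $s$ and $t$ as nonconsecutive vertices; hence $st\notin E(M)$ and the face is unique. Now suppose $st\notin E(M)$. Every edge at $s$ goes to $L(C)$ or $R(C)$, and both kinds occur. So at least two faces at $s$ meet both components, and one of them is inner. $\Box$

\medskip
We call $L(C)$ and $R(C)$ the {\it sides} of $C$. Note that $z\in V(P)$ lies in $L(C)$ if $z<s$ and in $R(C)$ if $z>s$, and similarly for $Q$. When writing a cut, we list its vertex in $P^\circ$ first.

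\begin{itemize}
\item[(2)] For $s\in P^\circ$ and $t\in Q^\circ$, $\{s,t\}$ is a cut if and only if $s$ and $t$ are cofacial.
\end{itemize}
The vertices of a cut are cofacial by (1). Conversely, a face containing $s$ and $t$ is inner. There is a closed curve through this face and the outer face of $N$ which meets $N$ only in $s,t$ and separates $x$ from $y$. $\Box$

\medskip
Two cuts $\{s,t'\}$ and $\{s',t\}$ {\it cross} if $s<s'$ and $t<t'$. Thus a cut is itself a split pair if and only if it crosses another cut.

\begin{itemize}
\item[(3)] If $\{s,t'\}$ and $\{s',t\}$ cross, then $s,s',t,t'$ lie on one face, $ss'\in E(P)$, $tt'\in E(Q)$, and $\{s,t\}$ and $\{s',t'\}$ are cuts. Each cut crosses at most one other cut.
\end{itemize}
By (2), we may join $s$ to $t'$, and $s'$ to $t$, by arcs inside inner faces. Their ends alternate on $P\cup Q$; so the arcs meet, and the two faces are equal. This and (2) give the first assertion. Hence, if $\{s,t\}$ crosses two cuts, then they are $\{s^-,t^+\}$ and $\{s^+,t^-\}$, where $s^-<s<s^+$ and $t^-<t<t^+$ are consecutive on $P$ and $Q$. These two cuts cross although $s^-s^+\notin E(P)$, a contradiction. $\Box$

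\medskip
We write $a\prec b$ if $a\in L(C)$ and $b\in R(C)$ for some cut $C$.

\begin{itemize}
\item[(4)] We cannot have both $a\prec b$ and $b\prec a$.
\end{itemize}
Otherwise, there are cuts $C,D$ such that $A:=L(C)\cap R(D)$ and $A':=R(C)\cap L(D)$ are nonempty. Neither set contains $x$ or $y$; so the neighbors in $M$ of each set lie in $C\cup D$. A vertex in exactly one of $C,D$ is adjacent to at most one of $A,A'$. Hence one of $A,A'$ has at most two neighbors, and these separate it from $x$ in $M$, a contradiction. $\Box$

\medskip
List the cuts as $C_1,\ldots,C_m$ so that $\{s,t\}$ comes no later than $\{s',t'\}$ whenever $s\le s'$ and $t\le t'$. By (3), neither $C_1$ nor $C_m$ crosses a cut. So $C_1\cap R(C)=C_m\cap L(C)=\emptyset$ for every cut $C$.

Let $X$ be the set of vertices which lie in $L(C)$ for every cut $C$. Then $x\in X$, and no vertex of a cut is in $X$. For $z\notin X$, let $\lambda(z)$ be the last cut $C$ with $z\notin L(C)$. For any vertex $z$, let $\rho(z)$ be the first cut $C$ with $z\notin R(C)$, and let $\rho(z):=C_m$ if there is no such cut.

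\begin{itemize}
\item[(5)] If $z$ belongs to a cut, then $\rho(z)$ and $\lambda(z)$ are, respectively, the first and the last cut containing $z$.
\end{itemize}
By symmetry, it suffices to show $z\in\lambda(z)$ when $z\in P^\circ$. Let $\{z,t\}$ be a cut and let $\lambda(z)=\{s',t'\}$; so $s'\le z$. If $s'<z$ then $t'>t$, because $\lambda(z)$ comes after $\{z,t\}$. Then by (3), $\{z,t'\}$ is a cut. It comes after $\lambda(z)$, a contradiction. $\Box$

\medskip
We now describe the coloring. An outer vertex $b\ne y$ is {\it special} if $c\prec b$ for some inner vertex $c$ cofacial with $b$. Let $Y:=\{x,y\}\cup C_1\cup\cdots\cup C_m$.
\begin{itemize}
\item[(i)] Give any two crossing cuts different colors. This is possible by (3), and now every cut $C$ has a color $\sigma(C)$.

\item[(ii)] Let $a\prec b$, where $\{a,b\}$ is neither a cut nor $\{x,y\}$. If $a$ and $b$ are both inner, let $D(a,b)$ be any cut which splits $\{a,b\}$. Otherwise, let
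$$D(a,b):=\begin{cases}\rho(b)&\mbox{if $a\in X$ or $b$ is special,}\\ \lambda(a)&\mbox{if not.}\end{cases}$$
Define $\sigma(ab):=1-\sigma(D(a,b))$ if $a$ and $b$ are both outer, and $\sigma(ab):=\sigma(D(a,b))$ otherwise.

\item[(iii)] If all cuts have the same color $\alpha$, let $\sigma(xy):=1-\alpha$. If not, and $N[Y]$ has an edge, fix such an edge $f$ and let $\sigma(xy):=1-\sigma(f)$. In the remaining case, color $xy$ arbitrarily.
\end{itemize}
This is well defined, by (4) and because the edges of $N$ are not split.

A {\it belt} is a set of three pairwise cofacial vertices which contains a split pair and does not lie on one face. The next three claims show that the three pairs in a belt never have the same color.

\begin{itemize}
\item[(6)] No belt of outer vertices is monochromatic.
\end{itemize}
Such a belt $Z$ lies neither on $P$ nor on $Q$; so by (2), it contains a cut $C=\{s,t\}$.

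Suppose $Z=\{x,s,t\}$. As $Z$ contains a split pair, $C\ne C_1$. If $\rho(s)=C$ then $s\in R(C_1)$; so $x\prec s$, and $\sigma(xs)\ne\sigma(st)$ by (ii). The same argument applies if $\rho(t)=C$. Otherwise, by (5), $\rho(s)=\{s,t'\}$ and $\rho(t)=\{s',t\}$ with $s'<s$ and $t'<t$. Then $x\prec s$ and $x\prec t$, and $\rho(s)$ crosses $\rho(t)$. Hence $\sigma(xs)\ne\sigma(xt)$ by (i) and (ii).

If $Z=\{s,t,y\}$, then the same proof works with $\lambda$ and $C_m$ in place of $\rho$ and $C_1$, because $s,t\notin X$ and $y$ is not special.

So by the symmetry between $P$ and $Q$, we may assume $Z=\{a,b,t\}$ with $a,b\in P^\circ$ and $a<b$. By (2), $\{a,t\}$ and $\{b,t\}$ are cuts. Let $D=\{s',t'\}$ split a pair in $Z$. If $s'\le a$ then $a,b\notin L(D)$; so $t\in L(D)$ and $D$ crosses $\{b,t\}$. Then by (3), $s'=a$ and $Z$ lies on one face, a contradiction. Similarly, $s'\ge b$ is impossible. Thus $a<s'<b$; so $a\prec b$ and $ab\notin E(P)$. If $\lambda(a)\ne\{a,t\}$ then, by (5), $\lambda(a)$ contains $a$ and crosses $\{b,t\}$, contrary to (3). Hence $\lambda(a)=\{a,t\}$, and similarly $\rho(b)=\{b,t\}$. By (ii), $\sigma(ab)$ differs from $\sigma(at)$ or from $\sigma(bt)$. $\Box$

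\begin{itemize}
\item[(7)] No belt containing both $x$ and $y$ is monochromatic.
\end{itemize}
The third vertex $c$ of such a belt is inner. Let $D$ be a cut. If $c\in R(D)$, then the face containing $x$ and $c$ is $F(D)$. So $D$ consists of the neighbors of $x$ on $P$ and $Q$, and $D=C_1$. Similarly, if $c\in L(D)$ then $D=C_m$. In particular, $m\le 2$.

If all cuts have color $\alpha$, then $\sigma(xy)=1-\alpha$, while one of $xc,cy$ is split and has color $\alpha$. Otherwise, $m=2$ and $c\in R(C_1)\cap L(C_2)$. Then $\rho(c)=C_2$ and $\lambda(c)=C_1$; so $\sigma(xc)=\sigma(C_2)\ne\sigma(C_1)=\sigma(cy)$. $\Box$

\begin{itemize}
\item[(8)] No belt is monochromatic.
\end{itemize}
Let $Z$ be a belt. By (6) and (7), we may assume that $Z$ has an inner vertex $c$ and $\{x,y\}\not\subseteq Z$. Let $C$ split a pair in $Z$, and write $Z=\{v,b,c\}$ with $v$ and $c$ on different sides of $C$. The face containing $v$ and $c$ is $F:=F(C)$. Since $Z$ is a belt, $b$ is not on $F$, and in particular $b\notin C$. Moreover, $b$ is on the same side as $c$, as otherwise the face containing $b$ and $c$ would be $F$. So a face containing $v$ and $b$ is not inner, and we may assume $v,b\in V(P)$. Both $vb$ and $vc$ are colored in (ii). We consider two cases.

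\medskip
\noindent{\it Case} 1. $\{b,c\}$ is not split.

Since $v,b$ are outer and $c$ is inner, it suffices to show that (ii) uses the same cut for $vb$ and $vc$.

First, suppose $v\in L(C)$; so $v<b$. We claim that for every cut $D$,
\begin{equation}
b\in R(D)\ \mbox{ if and only if }\ c\in R(D).\tag{$*$}
\end{equation}
Since $c\notin D$ and $\{b,c\}$ is not split, this can fail only if $b\in D$ and $c\in R(D)$. But then $v\in L(D)$; so $F=F(D)$ contains $b$, a contradiction. By $(*)$, $\rho(b)=\rho(c)$. As $c$ is not special, we get $D(v,b)=D(v,c)$ once we show that $b$ is not special.

Suppose $b$ is special. Then $b\in P^\circ$, and there is a cut $D=\{s,t\}$ such that $b\in R(D)$ and $b$ lies on $F(D)$. By (2), $D':=\{b,t\}$ is a cut, and by $(*)$, $c\in R(D)\cap L(D')$. The component $K$ of $N-\{s,b,t\}$ containing $c$ lies in $R(D)\cap L(D')$; so it contains neither $x$ nor $y$. As $M$ is 3-connected, each of $s,b,t$ has a neighbor in $K$. Add to $N$ a vertex inside $F(D)$ and a vertex in the outer face, and join both to $s,b,t$. Contracting $K$ now gives a planar graph containing $K_{3,3}$, a contradiction.

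Next, suppose $v\in R(C)$. As in $(*)$, for every cut $D$ we have $b\in L(D)$ if and only if $c\in L(D)$. So either $b,c\in X$, or $b,c\notin X$ and $\lambda(b)=\lambda(c)$. In both situations $D(b,v)=D(c,v)$.

\medskip
\noindent{\it Case} 2. $\{b,c\}$ is split by a cut $D$.

The face containing $b$ and $c$ is $F(D)$; so $F(D)\ne F$. If $v\in L(C)$ then $c\in L(D)$; for otherwise $b,v\in L(D)$ and $c\in R(D)$, which gives $F=F(D)$. Similarly, if $v\in R(C)$ then $c\in R(D)$. Hence, writing $\{v,b\}=\{a,a'\}$ with $a<a'$, we have $a\prec c$, $c\prec a'$ and $a\prec a'$.

If $a'\ne y$ then $a'$ is special. So $D(a,a')=D(c,a')=\rho(a')$, and $\sigma(aa')\ne\sigma(ca')$. Now let $a'=y$. Then $a\in P^\circ$. The face containing $a$ and $c$ contains a cut, by (1); so $a$ belongs to a cut by (2), and $a\notin X$. As neither $c$ nor $y$ is special, $D(a,c)=D(a,y)=\lambda(a)$. Hence $\sigma(ac)\ne\sigma(ay)$. $\Box$

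\medskip
Now let $H$ be as in Lemma~\ref{core}, and suppose that $H$ is monochromatic. Fix a plane drawing of $M\cup H$. By (8), every triangle of $H$ which contains a split pair has its three vertices on one face of $M$. Recall that $H$ is 3-connected and that each of its edges lies in at least two triangles.

\begin{itemize}
\item[(9)] $xy\in E(H)$ and $Y\subseteq V(H)$.
\end{itemize}
Let $C=\{s,t\}$ be any cut which splits a pair in $V(H)$. Call an edge of $H$ {\it transversal} if it joins $L(C)$ to $R(C)$. There is such an edge, as $H$ is 3-connected. Its ends lie on $P+xy$, on $Q+xy$, or on $F(C)$. Each of these cycles passes between $L(C)$ and $R(C)$ in exactly two places, which we call its {\it gates}. The gates are $s$ and the edge $xy$ for $P+xy$, $t$ and the edge $xy$ for $Q+xy$, and $s$ and $t$ for $F(C)$.

Let $\Phi$ be a face containing the ends of a transversal edge $ab$. We first show that each $a$--$b$ arc of $\Phi$ of length at least two has an interior vertex which forms a triangle of $H$ with $a$ and $b$. Let $abc$ and $abd$ be distinct triangles of $H$. Then $c$ and $d$ cannot lie on the same $a$--$b$ arc of a face; for if $a,c,d,b$ occur in this order, then $ad$ and $cb$ are both drawn inside that face and cross. If $ab\ne xy$, then $\Phi$ is the only face containing $a$ and $b$; so $c$ and $d$ lie on $\Phi$, one on each arc. If $ab=xy$, then one of $c,d$ is in $P^\circ$ and the other is in $Q^\circ$. This proves the assertion.

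Next we show that both gates of $\Phi$ belong to $H$. Given a gate $g$, choose a transversal edge $ab$ with ends on $\Phi$ so that the $a$--$b$ arc through $g$ is shortest. If this arc has length one, then $g=xy=ab\in E(H)$. Otherwise it has an interior vertex $c$ with $ac,bc\in E(H)$. If $c\ne g$, then one of $ac,bc$ is transversal and has a shorter arc through $g$. So $g=c\in V(H)$.

Suppose $xy\notin E(H)$. Then all transversal edges are drawn inside $F(C)$; so $s,t\in V(H)$. Also $st\notin E(H)$, as $st$ would be drawn inside $F(C)$ and cross a transversal edge. However, no transversal edge is drawn inside $P+xy$ or $Q+xy$. So we can join $s$ to $t$ through these two faces and across $xy$ without meeting $H$, contrary to the maximality of $H$.

Thus $xy\in E(H)$. This edge is transversal and lies on both $P+xy$ and $Q+xy$; so $s,t\in V(H)$. Since every cut splits $\{x,y\}$, this applies to all cuts. $\Box$

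\begin{itemize}
\item[(10)] For every cut $C=\{s,t\}$, there is an edge $e_C\in E(H)$ such that either $e_C=st$, or $e_C$ is drawn inside $F(C)$ and joins $L(C)$ to $R(C)$.
\end{itemize}
By (9), $s,t\in V(H)$. If there is no edge of the second kind then $H+st$ is planar, because $st$ is an edge of $M$ or can be drawn inside $F(C)$. So $st\in E(H)$ by maximality. $\Box$

\medskip
We now obtain a contradiction in each case of (iii).

Suppose all cuts have color $\alpha$, and let $C$ be a cut. If $e_C$ has an inner end, then $\sigma(e_C)=\alpha$ by (ii). Otherwise its ends form a cut by (2), since an inner face cannot contain three vertices of $P$ or of $Q$. So again $\sigma(e_C)=\alpha$. But $xy\in E(H)$ has color $1-\alpha$.

Hence both colors occur on the cuts. If $N[Y]$ has an edge, then the edge $f$ chosen in (iii) belongs to $H$, by (9) and the maximality of $H$. But $\sigma(f)\ne\sigma(xy)$.

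So $N[Y]$ has no edge. We claim that $\sigma(e_C)=\sigma(C)$ for every cut $C=\{s,t\}$. We may assume $e_C\ne st$. By (2), all outer vertices of $F(C)$ are in $Y$. Any such vertex other than $s,t$ would be adjacent in $N$ to $s$ or $t$; so $s$ and $t$ are the only outer vertices of $F(C)$. Hence both ends of $e_C$ are inner and, by (1), $C$ is the only cut which splits them. So $\sigma(e_C)=\sigma(C)$ by (ii). Therefore $H$ has edges of both colors. This contradiction proves Lemma~\ref{core}. \qed

\section{Monochromatic triangulations}

In this section we prove Theorem~\ref{main}. Two vertices of a graph $G$ are {\it inseparable} if they lie in the same component of $G-Z$ for every set $Z$ of at most two other vertices. This holds if they are adjacent or are joined by three internally disjoint paths, and it remains true when edges are added. A set of at least four pairwise inseparable vertices is {\it solid}. For $B\subseteq V(G)$, a {\it $B$-path} is a path of length at least one which meets $B$ exactly in its ends. The {\it torso} of $B$ is the graph on $B$ in which two vertices are adjacent if they are joined by a $B$-path.

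The following is a standard part of Tutte's decomposition of a graph into 3-connected pieces \cite{Tu66}. We include the short proof.

\begin{lem}\label{torso}
Let $B$ be a maximal solid set in $G$, with torso $M$. Then each component of $G-B$ has at most two neighbors in $B$, and $M$ is 3-connected. Any choice of one $B$-path for each edge of $M$ forms a subdivision of $M$. Consequently, any two vertices of a solid set are joined by three internally disjoint paths.
\end{lem}
\begin{proof}
Suppose a component of $G-B$ has three neighbors in $B$. Then it has a vertex $z$ with three paths to $B$ which pairwise meet only in $z$. Any set of at most two vertices other than $z$ misses one of these paths. So $B\cup\{z\}$ is solid, a contradiction. It follows that $B$-paths for different edges of $M$ have their interiors in different components of $G-B$, and hence form a subdivision.

Let $Z\subseteq B$ with $|Z|\le2$. Any two vertices of $B\setminus Z$ are joined by a path in $G-Z$, and dividing it into $B$-paths gives a path in $M-Z$. So $M$ is 3-connected. The last assertion follows from Menger's theorem.
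\end{proof}

A coloring of the inseparable pairs of a planar graph $G$ is {\it good} if there is no monochromatic triangulation $H$ such that $V(H)$ is solid in $G$ and $G\cup H$ is planar. Note that $H$ need not be a subgraph of $G$.

\begin{lem}\label{step}
Let $G'$ be a planar graph, let $e\in E(G')$, and let $G:=G'-e$. Then every good coloring $\sigma$ for $G$ extends to a good coloring for $G'$.
\end{lem}
\begin{proof}
We first show that the maximal solid sets of $G'$ can be treated independently.

\begin{itemize}
\item[(1)] If two vertices $u,v$ both belong to distinct maximal solid sets $B$ and $B'$ of $G'$, then they are inseparable in $G$.
\end{itemize}
Let $w\in B'\setminus B$, and let $K$ be the component of $G'-B$ containing $w$. By Lemma~\ref{torso}, $K$ has at most two neighbors. As $B'$ is solid, each vertex of $B'$ is in $K$ or is a neighbor of $K$. So the neighbors of $K$ are $u$ and $v$. Thus $K$ is a component of $G'-\{u,v\}$ which contains $B'\setminus\{u,v\}$ and misses $B$.

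By Lemma~\ref{torso}, $G'$ has two internally disjoint $u$--$v$ paths each meeting $B\setminus\{u,v\}$, and these avoid $K$. It also has two such paths each meeting $B'\setminus\{u,v\}$, and these have their interiors in $K$. At least three of the four paths avoid $e$. $\Box$

\medskip
Now let $B$ be a maximal solid set of $G'$ which is not solid in $G$, and let $M$ be its torso in $G'$. By Lemma~\ref{torso}, $M$ is 3-connected and planar. Choose a $B$-path for each edge of $M$, taking it in $G$ whenever possible. These paths are edge-disjoint, and they are not all in $G$ since $B$ is not solid in $G$. So exactly one of them contains $e$; let $x,y$ be its ends. Then $N:=M-xy$ is the torso of $B$ in $G$, and the other chosen paths form a subdivision of $N$ in $G$. We define the split pairs of $B$ with respect to $M$ and $xy$.

\begin{itemize}
\item[(2)] No split pair is inseparable in $G$. If $S\subseteq B$ has at least four vertices and contains no split pair, then $S$ is solid in $G$.
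\end{itemize}
For a cut $C$, a path in $G-C$ between two vertices of $B$ gives a path between them in $N-C$. This proves the first assertion. For the second, note that $S$ is solid in $N$, as $N$ is 2-connected. By Lemma~\ref{torso}, any two vertices of $S$ are joined by three internally disjoint paths in $N$, and hence in $G$. $\Box$

\medskip
By (2), the split pairs of $B$ are not yet colored. Color the other uncolored pairs of $B$ arbitrarily, and then color the split pairs by Lemma~\ref{core}. By (1), we can do this for all such sets $B$ without conflict. Color all remaining inseparable pairs of $G'$ arbitrarily.

Let $H$ be a triangulation such that $V(H)$ is solid in $G'$ and $G'\cup H$ is planar. If $V(H)$ is solid in $G$, then $H$ is not monochromatic because $\sigma$ is good. Otherwise $V(H)$ lies in a set $B$ as above and, by (2), contains a split pair. Moreover $M\cup H$ is planar, since $G'\cup H$ contains a subdivision of it. So $H$ is not monochromatic, by Lemma~\ref{core}.
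\end{proof}

We can now prove Theorem~\ref{main}. Painter maintains a good coloring for the current graph. At the start there are no inseparable pairs, and adding isolated vertices creates none. When Builder draws an edge $uv$, Painter extends her coloring by Lemma~\ref{step}. The pair $\{u,v\}$ is now inseparable, and she gives the edge the color of this pair. If a triangulation $H$ is a subgraph of the current graph $G$, then $V(H)$ is solid because $H$ is 3-connected, and $G\cup H=G$ is planar. Hence $H$ is not monochromatic. \qed

\section{Monochromatic $K_{2,k}$ and subdivisions}

In this section we prove Theorem~\ref{builder}. We repeatedly use the fact that gluing two planar graphs along one vertex or one edge gives a planar graph.

Fix a connected planar graph $J$. A {\it $J$-graph} is a connected graph $A$ such that $V(J)\subseteq V(A)$ and $A\cup J$ is planar. A copy of $A$ in a graph $G$ is {\it loose} if the union of $G$ and the corresponding copy of $J$ is planar. A pair $(A,B)$ of $J$-graphs is {\it forcible} if Builder can force a loose copy of $A$ of color 0 or a loose copy of $B$ of color 1.

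By K\"onig's lemma, a strategy which achieves this needs only a bounded number of vertices. Builder may run it on vertices taken from distinct components of the current graph, and by gluing along vertices, this preserves planarity and looseness. Such recursive use of strategies is standard in this game, see \cite{GHK04,Pe14}.

\begin{lem}\label{tree}
If $T$ is a spanning tree of $J$ and $B$ is a $J$-graph, then $(T,B)$ and $(B,T)$ are forcible.
\end{lem}
\begin{proof}
By symmetry we only consider $(T,B)$, and we assume that no loose copy of $B$ of color 1 ever appears. We show by induction that for each subtree $T'$ of $T$, Builder can obtain on new vertices a copy of $T'$ of color 0 whose edges lie in distinct blocks. This is trivial if $T'$ is a vertex. Otherwise, let $T'$ be obtained from $T''$ by adding a leaf at $z$. Builder obtains $|V(B)|$ such copies of $T''$ in distinct components, and draws $B$ on the copies of $z$. This copy of $B$ is loose; so it has an edge of color 0. That edge lies in a new block and extends one of the copies of $T''$ as required.

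So let $T$ have color 0 and have its edges in distinct blocks of the current graph $G$. Each of these blocks meets $T$ only in its own edge of $T$, and two of them have no common vertex outside $T$. Thus $G\cup J$ is obtained from $J$ by gluing on these blocks along edges, and then the other blocks one at a time along at most one vertex. Hence this copy of $T$ is loose.
\end{proof}

For a $J$-graph $A$ and $uv\in E(J)$, let $A(u,v,k)$ be obtained from $k$ disjoint copies of $A$ by identifying the copies of $v$ and joining a new vertex to all copies of $u$. We regard $J$ as placed on the first copy. Then $A(u,v,k)$ is a $J$-graph, as one sees by gluing $k$ copies of $A\cup J$ to $K_{2,k}$ along edges.

\begin{lem}\label{double}
Let $A,B$ be $J$-graphs, let $uv,u'v'\in E(J)$, and let $A':=A(u,v,k)$ and $B':=B(u',v',k)$. If $(A,B')$ and $(A',B)$ are forcible, then so is $(A',B')$.
\end{lem}
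\begin{proof}
Assume that no loose $A'$ of color 0 and no loose $B'$ of color 1 ever appears. A {\it $(p,q)$-bouquet} with root $r$ is a union of $p+q$ graphs, called its {\it branches}, which contain $r$ and are otherwise disjoint, such that the following holds. Each of $p$ branches has a copy of $A$ of color 0 with $r$ in the role of $v$. Each of the other $q$ branches has a copy of $B$ of color 1 with $r$ in the role of $v'$. Each of these copies is loose in its branch. A $(0,0)$-bouquet is a single vertex.

\begin{itemize}
\item[(1)] For all $p,q\ge0$, Builder can obtain a $(p,q)$-bouquet on new vertices.
\end{itemize}
Suppose he can do so for $(p,q)$. He builds sufficiently many disjoint $(p,q)$-bouquets and runs the strategy for $(A,B')$ on their roots. This gives a loose copy of $A$ of color 0, in which some root $r$ has the role of $v$. The newly drawn graph, together with the other bouquets, is an additional branch at $r$. So he has a $(p+1,q)$-bouquet. Using $(A',B)$ instead, he obtains a $(p,q+1)$-bouquet. $\Box$

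\medskip
Builder takes a $(4^k,4^k)$-bouquet with root $r$. In each branch he marks the copy of $u$ or of $u'$, which we call a vertex of {\it type} 0 or {\it type} 1, respectively. From now on he only draws a forest on the marked vertices. A forest remains planar when $r$ is joined to all its vertices. Each branch, with its copy of $J$ added, is glued to this graph along the edge from $r$ to its marked vertex. So all his moves are legal, and all the copies of $A$ and $B$ specified in the bouquet stay loose.

\begin{itemize}
\item[(2)] Let $0\le i,j\le k$. By drawing a forest on at most $2^{i+j}$ unused marked vertices of each type, Builder can obtain a vertex of type 1 with $i$ edges of color 0 to vertices of type 0, or a vertex of type 0 with $j$ edges of color 1 to vertices of type 1.
\end{itemize}
This is trivial if $i=0$ or $j=0$. Otherwise, apply induction for $(i-1,j)$ and for $(i,j-1)$ on disjoint sets of vertices. Unless we are done, the first gives a vertex of type 1 with $i-1$ such edges of color 0, and the second gives a vertex of type 0 with $j-1$ such edges of color 1. Builder joins these two vertices, and either color gives (2). $\Box$

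\medskip
Apply (2) with $i=j=k$. The first outcome gives a loose $A'$ of color 0, and the second gives a loose $B'$ of color 1. This proves Lemma~\ref{double}.
\end{proof}

We are ready to prove Theorem~\ref{builder}. Let $T$ be a spanning tree of $J$, and let $u_1v_1,\ldots,u_\ell v_\ell$ be edges of $J$. Define $A_0:=T$ and $A_i:=A_{i-1}(u_i,v_i,k)$ for $1\le i\le\ell$. By Lemmas~\ref{tree} and~\ref{double} and induction on $i+j$, every pair $(A_i,A_j)$ is forcible. In particular, $A_\ell$ is unavoidable.

If $J=K_2$ and $\ell=1$, then $A_1=K_{2,k}$, which gives the first assertion. For the second, we may assume, by adding edges, that the given planar graph is connected, and we take it to be $J$. Let $k=2$, and let $u_1v_1,\ldots,u_\ell v_\ell$ be the edges of $J$ not in $T$. Then $A_i$ contains the first copy of $A_{i-1}$ together with a $u_i$--$v_i$ path internally disjoint from it, which runs through the new vertex and the second copy. Hence $A_\ell$ contains a subdivision of $J$, and this subdivision is unavoidable. This completes the proof of Theorem~\ref{builder}. \qed

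\end{document}
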